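\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\EQ}{\begin{equation}}
\newcommand{\EN}{\end{equation}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Interfacial wetting in the Potts model.\\ Exact lattice results beyond the leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine, for every $q>4$, the order parameter profile across the disordered layer that separates two ordered phases of the square lattice $q$-state Potts model at its first order transition. The profile was known only in the limit of infinite strip width $R$. Vertex operators lead to an integral representation whose error is exponentially small in $R$, from which we extract the corrections of order $R^{-1/2}$, $R^{-1}$ and $R^{-3/2}$ in closed form and with no free parameter. The first correction thins the layer by a length $\ell$. Its ratio to the correlation length tends to the universal value $6\ln 2/\pi$ as $q\to4^+$ and equals $1.70$ at $q=10$.
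\end{abstract}

\section{Introduction}
When more than two phases coexist, the region between two of them can be invaded by a third. The standard two-dimensional example is the Potts ferromagnet at its first order transition, $q>4$ and $T=T_c$ \cite{Baxter73}, where a disordered layer opens between two ordered phases \cite{SH}. On a strip of width $R$ the layer is bounded by two mutually avoiding interfaces and has thickness of order $R^{1/2}$ \cite{Fisher}. Delfino and Squarcini derived the limiting order parameter profile from field theory \cite{bubbles}. More recently Dober, Glazman and Ott proved, for all $q>4$ and in a square box, that the two interfaces converge to non-intersecting Brownian bridges \cite{DGO}.

The limit is approached slowly. Delfino, Selke and Squarcini \cite{DSS} simulated the case $q=10$ and found the probability ${\cal P}(0)$ of a non-boundary color at the center of the strip still appreciably different from its limit at $R=151$. They tested the exponent of the expected $R^{-1/2}$ correction and left its amplitude uncalculated. Corrections of this kind are known in the scaling limit for a single interface, free or near a wall \cite{DV,Sq,ST}. To our knowledge none has been obtained for the wetting layer, either in field theory or on the lattice.

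Here we solve the problem on the lattice, without assuming that the correlation length $\xi$ is large. Equation (\ref{exact}) below gives the profile to all orders in $R^{-1/2}$, and (\ref{main})--(\ref{C3}) give the first three corrections explicitly. At $q=10$ they read
\EQ
{\cal P}(0)=0.6754-1.069\,R^{-1/2}+0.53\,R^{-1}+20.3\,R^{-3/2}+O(R^{-2})\,.
\label{q10}
\EN
Working on the lattice matters: the field theory of the limit $q\to4^+$ underestimates the first correction by $22\%$ at $q=10$.

The results are exact in the sense customary for solvable lattice models. They rest on the vertex operator description of the six-vertex model \cite{DFJMN,JM,JKKKM}, whose identification of the space of states we take as given, and are not claimed as theorems of probability theory. No simulation is involved, and the numbers we quote are values of closed formulae. Sections~2 and 3 set up the problem and state what we take from the literature. Sections~4 and 5 contain the calculation, and section~6 compares it with independent results.

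\section{Geometry and observables}
We consider the Hamiltonian ${\cal H}=-J\sum_{\langle i,j\rangle}\delta_{s_i,s_j}$, $s_i\in\{1,\dots,q\}$, on the square lattice of unit spacing, at the transition point $e^{J/T_c}=1+\sqrt q$. Throughout the paper
\EQ
\sqrt q=r+r^{-1}\,,\qquad r=e^{-\lambda}<1\,,\qquad t_n=r^{2n}\,,\qquad (z;p)=\prod_{k\geq0}(1-zp^k)\,,
\EN
and $\sum_n$ runs over $n\geq1$. The strip is infinite in the $x$ direction, with sites at half-integer $x$. It consists of an odd number $R$ of rows of fluctuating spins, placed between two rows fixed to color 1 for $x<0$ and to color 2 for $x>0$. As in \cite{DSS}, ${\cal P}(x)$ is the probability that the spin at position $x$ on the central row $y=0$ has a color other than 1 and 2.

In the cluster representation \cite{FK}, let $P_-(x)$ and $P_+(x)=P_-(-x)$ be the probabilities that this site is connected to the boundary of color 1 and of color 2. All other clusters are colored uniformly at random, so that
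\EQ
{\cal P}(x)=\frac{q-2}{q}\,\big[1-M\,{\cal C}(x)\big]\,,\qquad {\cal C}(x)=\frac{P_-(x)+P_+(x)}{M}\,.
\label{PC}
\EN
Here $M$ is the probability of belonging to the infinite cluster in an ordered phase, and ${\cal C}(\pm\infty)=1$.

The cluster boundaries consist of closed loops of weight $\sqrt q$ and of two open lines joining the points where the boundary color changes. Orienting them produces the height function $h$ of a six-vertex model \cite{BKW}. A loop has weight $r^{\pm1}$ if it changes the height of its interior by $\pm1$. We set $h=0$ on the boundary of color 1 and orient both open lines so that $h=-2$ on the boundary of color 2. Consider now
\EQ
O(x)=(i/r)^{h(x)}\,.
\EN
Its insertion gives each loop around the site the weight $r(i/r)+r^{-1}(r/i)=0$. Since the sites surrounded by no loop are precisely those connected to the boundary,
\EQ
\langle O(x)\rangle=P_-(x)-r^2P_+(x)\,,\qquad
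{\cal C}(x)=\frac{\langle O(x)\rangle+\langle O(-x)\rangle}{(1-r^2)\,M}\,.
\label{OC}
\EN

\section{Kinks on the lattice}
The six-vertex model is in its antiferroelectric regime, and we use its solution in the following form \cite{DFJMN,JM}.\footnote{The deformation parameter of \cite{JM} is $-r$. Our $\Phi,\Psi_+,\Psi_-$ are the operators $\Phi_-,\Psi^*_-,\Psi^*_+$ of that book, with the arrows reversed, the oscillators rescaled and the spectral parameters squared. The $\Psi_\pm(u)$ are also multiplied by $u^{\mp1/4}$, which is a change of phase of the kink states.} The states of a half-line ending at a site form a sum of Fock spaces ${\cal F}_h$, $h\in\mathbb Z$, of oscillators with $[a_n,a_{-n}]=1/[n(1+t_n)]$. Even and odd $h$ correspond to the ordered and disordered phases. If $N$ is the oscillator level and $d=N+h^2/4$, the corner transfer matrix of a half-plane is $r^D$, with $D=2d+h/2$. The quantum group $U_{-r}(sl_2)$ acts with weight $h$ and commutes with $d$. In particular
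\EQ
M=\frac{\tr_{\rm even}\,r^{4d}\,i^h}{\tr_{\rm even}\,r^{4d+h}}=\prod_{n\geq1}\frac{1-r^{4n-2}}{1+r^{4n}}\,,
\label{M}
\EN
which is Baxter's magnetization \cite{Baxter82}.

Let $[h,Q]=1$ and $\phi(u)=Q+\frac h2\ln u+\sum_n(a_nu^{-n}-a_{-n}u^n)$. With normal ordering acting on the oscillators only, the vertex operators we need are
\begin{align}
\Psi_+(u)&=\;:\!e^{\phi(u)}\!:\,,\nonumber\\
\Psi_-(u)&=(1-r^{-2})\oint\frac{\rd v}{2\pi iv}\,\frac{(u/v)^{1/2}\,:\!e^{\phi(u)-\phi(rv)-\phi(v/r)}\!:}{(1-v/ru)(1-u/rv)}\,,\label{VO}\\
\Phi(\zeta)&=e^{-Q-\frac h2\ln\zeta}\;e^{\sum_n(-r\zeta)^na_{-n}}\;e^{-\sum_n(-r/\zeta)^na_n}\,,\nonumber
\end{align}
where the contour encloses $v=u/r$ but not $v=ru$. The operator $\Phi(\zeta)$ inserts a semi-infinite lattice line ending with a fixed arrow. The operators $\Psi_\pm(u)$, with $u=e^{i\theta}$, create kinks of rapidity $\theta\in(-\pi,\pi)$, namely order-disorder interfaces of either orientation.

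Multi-kink states form a complete set and are normalized to $2\pi\delta(\theta-\theta')$ per kink. The state $|\theta_1\dots\theta_n\rangle$ with all orientations $+$ is the map $\Psi_+(u_n)\cdots\Psi_+(u_1)\,r^D$ from the left to the right half-line. Its dual is proportional to $r^D\Psi_-(u_1/r^2)\cdots\Psi_-(u_n/r^2)$, and matrix elements are traces. The product $\Psi_\mp(u'/r^2)\Psi_\pm(u)$ has a pole $1/(1-u/u')$ whose residue is a multiple of the identity. Finally, define
\EQ
g(z)=\exp\Big[-\sum_n\frac{z^n}{n(1+t_n)}\Big]=\frac{(z;r^4)}{(r^2z;r^4)}\,,\qquad S(z)=z^{-1/2}\frac{g(z)}{g(1/z)}\,.
\EN
A product $\Psi(u_2)\Psi(u_1)$ equals the same product with $u_1\leftrightarrow u_2$, multiplied by a function of $z=u_1/u_2$:
\EQ
\begin{array}{ll}
S(z)&\text{for the triplet components }\Psi_+\Psi_+,\ \Psi_-\Psi_-,\ \Psi_+\Psi_--r\Psi_-\Psi_+\,,\\[1mm]
S(z)\,\dfrac{1-r^2z}{z-r^2}\quad&\text{for the singlet }\Psi_-\Psi_++r\Psi_+\Psi_-\,.
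\end{array}
\label{exchange}
\EN
The singlet commutes with the quantum group. Notice that $S(1)=-1$.

From (\ref{VO}) one has $\Phi(\zeta)\Psi_+(u)=\tau(\zeta/u)\Psi_+(u)\Phi(\zeta)$, with $\tau(z)=z^{-1/2}g(-rz)/g(-r/z)$. The six-vertex lines are at $\pm45^\circ$ to the Potts axes and carry $\zeta=r^{\mp1/2}$. A unit step along either axis crosses one line of each family. Writing $\tau_\pm=\tau(r^{\mp1/2}/u)$, the energy and momentum of a kink are then given by $e^{-E}=\tau_+/\tau_-$ and $e^{ip}=\tau_+\tau_-$, that is
\EQ
\begin{aligned}
E(\theta)&=\frac\lambda2+2\sum_n\frac{(-1)^n\sinh(n\lambda/2)}{n\cosh n\lambda}\cos n\theta\,,\\
p(\theta)&=\theta+2\sum_n\frac{(-1)^n\cosh(n\lambda/2)}{n\cosh n\lambda}\sin n\theta\,.
\end{aligned}
\label{Ep}
\EN
The minimum of $E$ is $m=E(0)=1/2\xi$, with $\xi$ the correlation length of Buffenoir and Wallon \cite{BW}. The dependence of the interfacial tension on direction, also contained in (\ref{Ep}), was studied in \cite{Fujimoto}.

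The matrix elements of $O$ follow from Wick's theorem. For charges with $\sum_je_j=0$,
\EQ
\tr_{{\cal F}_h}\Big[r^{4d}\prod_j:\!e^{e_j\phi(U_j)}\!:\Big]\propto r^{h^2}\prod_jU_j^{e_jh/2}\prod_{j<k}G(U_k/U_j)^{e_je_k}\,,
\EN
where $G(z)=z^{-1/4}\prod_{k\geq0}g(r^{4k}z)\,g(r^{4k+4}/z)$ satisfies
\EQ
\frac{G(z)}{G(1/z)}=S(z)\,,\qquad G(r^4/z)=\frac{z^{1/2}}{r}\,G(z)\,,\qquad
G(rz)G(z/r)=\frac{(z/r;r^4)(r^3/z;r^4)}{z^{1/2}}\,.
\label{Gprop}
\EN
Hence, setting $(U_1,\dots,U_{2n})=(u_1'/r^2,\dots,u_n'/r^2,u_n,\dots,u_1)$, the element $T_n=\langle\theta_1'\dots\theta_n'|O|\theta_1\dots\theta_n\rangle$ with an ordered phase on the left is
\begin{align}
T_n={}&{\cal N}_n\prod_{j<k}G\Big(\frac{U_k}{U_j}\Big)\oint\prod_{a=1}^n\frac{\rd v_a}{v_a}\;\sum_{h\ {\rm even}}i^hr^{h^2}\Big(\frac{\prod_jU_j}{\prod_av_a^2}\Big)^{h/2}\prod_{a<b}X\Big(\frac{v_b}{v_a}\Big)\nonumber\\
&\times\prod_{a=1}^n\Big[Y_0\Big(\frac{U_a}{v_a}\Big)\prod_{j<a}Y\Big(\frac{v_a}{U_j}\Big)\prod_{j>a}Y\Big(\frac{U_j}{v_a}\Big)\Big]\,,
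\label{Tn}
\end{align}
\[
X(z)=\frac{(z/r^2;r^2)(r^2/z;r^2)}{z}\,,\quad
Y(z)=\frac{z^{1/2}}{(z/r;r^4)(r^3/z;r^4)}\,,\quad
Y_0(z)=\frac{z^{1/2}}{(z/r;r^4)(1/rz;r^4)}\,.
\]
The contours enclose the poles coming from factors $({\rm const}/v_a;r^4)$ and exclude those from factors $({\rm const}\cdot v_a;r^4)$. Moving them to $|v_a|=r^{-2}$ leaves residues containing the kinematical poles $1/(1-e^{\pm i(\theta-\theta')})$, which are to be read as geometric series. The constant ${\cal N}_n$ is fixed by requiring that $O$ take the value $M$ far to the left of all kinks.

\section{Single interface}
The large $R$ expansion will require the structure of one order-disorder interface, which is encoded in $T_1$. Let $z=U_2/U_1$, and let $A_{\rm e}(z)$, $A_{\rm o}(z)$ be the traces of $r^{4d}i^h\Psi_-(U_1)\Psi_+(U_2)$ over even and odd $h$. Let $\tilde A_{\rm e}$, $\tilde A_{\rm o}$ be the same traces with the two orientations interchanged. Cyclicity and $r^{4d}\Psi_\pm(u)=\Psi_\pm(r^4u)r^{4d}$ give
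\EQ
A_{\rm e}(z)=-i\tilde A_{\rm o}(r^4/z)\,,\qquad\tilde A_{\rm e}(z)=iA_{\rm o}(r^4/z)\,.
\label{cyc}
\EN
The odd sector decomposes into multiplets of half-integer spin, on each of which $i^h$ is traceless. The singlet therefore has zero trace there, so $A_{\rm o}=-r\tilde A_{\rm o}$, and (\ref{cyc}) gives $\tilde A_{\rm e}=rA_{\rm e}$. It follows that $A_{\rm e}$ is proportional to the trace of the singlet and $\tilde A_{\rm o}$ to that of the triplet. Then (\ref{exchange}) becomes
\EQ
A_{\rm e}(z)=S(z)\,\frac{1-r^2z}{z-r^2}\,A_{\rm e}(1/z)\,,\qquad A_{\rm e}(r^4/z)=S(z)\,A_{\rm e}(r^4z)\,.
\label{watson}
\EN

By (\ref{Tn}), $A_{\rm e}(z)=z^{1/2}G(z)I(z)$, where the integral $I(z)$ is single valued for $z\neq0$. Its only possible singularities are simple poles at $z=r^{2+4k}$, $k\in\mathbb Z$, where the contour is pinched. Using (\ref{Gprop}), equations (\ref{watson}) say that $(1-z/r^2)I(z)$ and $I(r^4z)$ are both invariant under $z\to1/z$. The same is true for
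\EQ
I_0(z)=\frac1{(z/r^2;r^8)\,(r^6/z;r^8)}\,,
\EN
so that $I/I_0$ is invariant under $z\to r^8z$. In the annulus $r^8<|z|\leq1$ the function $I_0$ has no zeros, and it has poles at $r^2$ and $r^6$, the only possible poles of $I$. By Liouville's theorem $I/I_0$ is a constant.

Setting $z=r^2e^{i\vartheta}$, $\vartheta=\theta-\theta'$, and expanding the logarithms of the products, we obtain $T_1=MF(\vartheta)$ with
\EQ
F(\vartheta)=\frac{i\,e^{-i\tilde\chi(\vartheta)}}{2\sin\frac{\vartheta+i0}2}\,\exp\Big[\sum_n\frac{t_n(2+t_n)}{n(1+t_n)^2}\,(1-\cos n\vartheta)\Big]\,.
\label{F}
\EN
Here and below we use the two phases
\EQ
\chi(\theta)=\frac\theta4+\sum_n\frac{t_n\sin n\theta}{n(1+t_n)}\,,\qquad
\tilde\chi(\theta)=\frac\theta4+\sum_n\frac{t_n^2\sin n\theta}{n(1+t_n^2)}\,,
\label{chi}
\EN
the first of which is the scattering phase, $S(e^{i\theta})=-e^{2i\chi(\theta)}$. The pole of (\ref{F}) represents the step of the order parameter, and the remaining factors describe its rounding. Since $A_{\rm o}(z)\propto A_{\rm e}(r^4/z)$, a kink with the ordered phase on its right is described by $F(-\vartheta)=F(\vartheta)^*$. Equation (\ref{F}) is the lattice counterpart of the continuum form factor of \cite{Delfino99,DC}.

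\section{Interfacial wetting}
\subsection{Boundary amplitude and exact profile}
The two open lines select states of total orientation $+2$, the lightest of which are the $|\theta_1\theta_2\rangle$. We need their overlap $f(\theta_1,\theta_2)$ with the upper boundary. The overlap with the lower one is $f^*$, by reflection symmetry.

A boundary of fixed color is the quantum group invariant boundary of the six-vertex model. Its ground state was found by Jimbo, Kedem, Kojima, Konno and Miwa.\footnote{Equations (3.4)--(3.8) of \cite{JKKKM}, in the sector $i=0$ and with their boundary parameter set to zero. The passage to the channel in which kinks travel towards the boundary is the lattice form of the boundary crossing of \cite{GZ}. For other boundary form factors obtained from these states see \cite{BK}.} After a quarter turn by $r^{D/2}$, which makes the boundary horizontal, it is the state of ${\cal F}_0$ defined by
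\EQ
a_n|{\cal B}\rangle=-(b_n+t_na_{-n})|{\cal B}\rangle\,,\qquad\langle{\cal B}|a_{-n}=\langle{\cal B}|(b_n-t_na_n)\,,
\label{B}
\EN
with $b_n=r^n(1-r^n)/[n(1+t_n)]$ for even $n$ and $b_n=0$ for odd $n$. Where the color changes, two lattice lines end on the boundary with fixed arrows instead of being reflected into each other. Hence
\EQ
f(\theta_1,\theta_2)\propto\langle{\cal B}|\,\Phi(r^{-1/2})\,\Psi_+(u_2)\Psi_+(u_1)\,\Phi(r^{1/2})\,|{\cal B}\rangle\,.
\EN
With this ordering the origin is the face between the two lines, namely the point $(0,R/2)$.

Normal ordering gives the factor $z^{-1/4}g(z)\prod_j|g(-r^{3/2}u_j)|^{-2}$, $z=u_1/u_2$, multiplied by the operator $e^{\sum_nV_na_{-n}}e^{\sum_nW_na_n}$. Here
\[
V_n=j_n-u_1^n-u_2^n\,,\qquad W_n=u_1^{-n}+u_2^{-n}-j_n\,,\qquad j_n=(-r)^n(r^{n/2}+r^{-n/2})\,.
\]
The states (\ref{B}) are Gaussian, and the two relations determine their first and second moments. The normalized expectation value of the operator is
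\EQ
\exp\sum_n\Big[\frac{b_n(V_n-W_n)}{1-t_n}-\frac{t_n(V_n^2+W_n^2)-2t_n^2V_nW_n}{2n(1+t_n)(1-t_n^2)}\Big]\,.
\EN
Collecting the terms which depend on the rapidities, and writing $\theta_{12}=\theta_1-\theta_2$, we find $f=e^{i\chi(\theta_{12})}f_0$ up to a constant, with $f_0$ the real function
\begin{align}
f_0&=\sin\frac{\theta_{12}}2\;e^{\nu(\theta_1)+\nu(\theta_2)}\exp\sum_n\frac{t_n\big[(1-2t_n-t_n^2)\cos n\theta_{12}-2\cos n(\theta_1+\theta_2)\big]}{n(1+t_n)(1-t_n^2)}\,,\label{f0}\\
\nu(\theta)&=\sum_n\frac2{n(1+t_n)}\Big[\frac{(-1)^nt_n^{3/4}\cos n\theta}{1-t_n^{1/2}}-\frac{t_n\cos2n\theta}{1-t_n^4}\Big]\,.
\end{align}

We now insert two-kink states above and below the central row. With $E_j=E(\theta_j)$, $p_j=p(\theta_j)$, and primes on variables referring to the upper half of the strip, the result is
\begin{align}
\langle O(x)\rangle&=\frac1{4Z}\int\frac{\rd^2\theta\,\rd^2\theta'}{(2\pi)^4}\,f(\theta_1',\theta_2')\,f^*(\theta_1,\theta_2)\;T_2\prod_{j=1,2}e^{-\frac R2(E_j+E_j')+ix(p_j-p_j')}\,,\label{exact}\\
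Z&=\frac12\int\frac{\rd^2\theta}{(2\pi)^2}\,|f|^2\,e^{-R(E_1+E_2)}\,.\nonumber
\end{align}
The omitted states contain at least two more kinks over half the width of the strip, so the error is of order $e^{-mR}$ up to powers of $R$. Together with (\ref{PC}), (\ref{OC}), (\ref{Ep}), (\ref{Tn}) and (\ref{f0}), this determines ${\cal P}(x)$ to all orders in $R^{-1/2}$.

\subsection{Large $R$ expansion}
The natural variables are
\EQ
\mu=p'(0)\,,\qquad\omega^2=\frac{R\,E''(0)}2\,,\qquad\eta=\frac{\mu\,x}\omega\,,
\EN
and $\eta$ reduces to the variable $x/\sqrt{R\xi}$ of \cite{bubbles,DSS} as $q\to4^+$. We will show that
\EQ
{\cal C}(x)=\frac{1+{\cal G}(\eta)}2+\frac{{\cal C}_1(\eta)}\omega+\frac{{\cal C}_2(\eta)}{\omega^2}+\frac{{\cal C}_3(\eta)}{\omega^3}+O(R^{-2})\,.
\label{main}
\EN
The leading term is that of \cite{bubbles}, with ${\cal G}=\erf^2\eta-\frac2{\sqrt\pi}\,\eta\,e^{-\eta^2}\erf\eta-\frac2\pi\,e^{-2\eta^2}$. The corrections are
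\begin{align}
{\cal C}_1&=\frac l{2\sqrt\pi}\,(1+2\eta^2)\,e^{-\eta^2}\,,\label{C1}\\
{\cal C}_2&=\frac12\Big[\Big(\alpha-\frac\beta2-6\gamma\Big)\eta+\gamma\eta^3\Big]{\cal G}'+\frac12\Big[\frac{l^2}8+\frac\sigma2+\frac{3\gamma-\beta}4\Big]{\cal G}''\,,\label{C2}\\
{\cal C}_3&=\frac2{\sqrt\pi}\;\Pi\big(-\tfrac14\partial_\eta^2\big)\,e^{-\eta^2}\,,\label{C3}
\end{align}
where $\Pi$ is the cubic polynomial
\begin{align}
\Pi(y)={}&\frac l2\Big[\alpha(4y-2y^2)-\beta y-\gamma(18y-4y^2-2y^3)-c\Big(3-\frac y2-y^2\Big)\Big]\nonumber\\
&-\chi_3\Big(\frac32-\frac y3-\frac{y^2}6\Big)-\Big(\frac{2\tilde\chi_3}3+\frac{l^3}{12}+l\sigma\Big)\,y(1-y)\,.
\label{Pi}
\end{align}
The constants depend only on $q$:
\begin{align}
l&=2\chi'(0)+2\tilde\chi'(0)=1+2\sum_n\Big[\frac{t_n}{1+t_n}+\frac{t_n^2}{1+t_n^2}\Big]\,,\label{l}\\
c&=\frac{p'''(0)}{6\mu}\,,\qquad\gamma=\frac{E''''(0)}{24E''(0)}-c\,,\qquad
\chi_3=\sum_n\frac{n^2t_n}{1+t_n}\,,\qquad\tilde\chi_3=\sum_n\frac{n^2t_n^2}{1+t_n^2}\,,\nonumber\\
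\sigma&=c-\frac1{12}-\sum_n\frac{nt_n(2+t_n)}{(1+t_n)^2}\,,\qquad
\beta=\frac1{12}-c+\sum_n\frac{nt_n(3+t_n)}{(1+t_n)^2}\,,\nonumber\\
\alpha&=-\frac1{24}-\frac{5c}2+\sum_nn\Big[\frac{t_n}{2(1-t_n)}+\frac{4t_n}{(1+t_n)(1-t_n^4)}-\frac{(-1)^nt_n^{3/4}}{(1+t_n)(1-t_n^{1/2})}\Big]\,.\nonumber
\end{align}

The first step is to show that only the poles of $T_2$ contribute to this order. A smooth cutoff around $\theta=0$ changes (\ref{exact}) by an exponentially small amount and allows us to treat $x$ as continuous. The operation $-\partial_x$ then multiplies $T_2$ by $-i(p_1+p_2-p_1'-p_2')$. Let $\vartheta_j=\theta_j-\theta_j'$ and $\dot p=\rd p/\rd\theta$, and define
\EQ
{\cal K}_j=-i(p_j-p_j')\,F(\vartheta_j)\,,\qquad{\cal J}_j=\frac{i\sqrt{\dot p_j\,\dot p_j'}}{p_j-p_j'+i0}\,.
\EN
The function ${\cal K}_j$ is regular, while ${\cal J}_j$ describes a kink passing to the right of the site.

For real rapidities $T_2$ is singular only when some $\theta$ equals some $\theta'$. The pole of the two adjacent operators in the trace gives $M{\cal J}_2F(\vartheta_1)$. That of the two outer operators, brought together by cyclicity, gives $-r^2M{\cal J}_1^*F(\vartheta_2)^*$, the prefactor being the value of $O$ in phase 2. All other singular terms follow from (\ref{exchange}). Therefore
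\EQ
-i(p_1+p_2-p_1'-p_2')\,T_2=M\sum\big({\cal K}_1{\cal J}_2+r^2{\cal J}_1^*{\cal K}_2^*\big)+{\cal R}\,,
\label{poles}
\EN
where the sum runs over the four orderings of the two pairs of rapidities, with their factors of $S$, and ${\cal R}$ is analytic.

The remainder ${\cal R}$ obeys the exchange relations, so $S(1)=-1$ forces ${\cal R}={\rm const}\cdot\theta_{12}\theta_{12}'$ plus terms of higher degree. Since $f\propto\theta_{12}$ and $Z\propto\omega^{-4}e^{-2mR}$ to leading order, the first term contributes ${\rm const}\cdot\omega^{-4}e^{-2\eta^2}$ to $\partial_x\langle O\rangle$. This is even in $x$ and, by (\ref{OC}), cancels from $\partial_x{\cal C}$. The higher terms contribute $\omega^{-5}$ times a rapidly decreasing function of $\eta$, and hence $O(\omega^{-4})$ to ${\cal C}$.

The four orderings in (\ref{poles}) contribute equally to (\ref{exact}). They give $-\partial_x\langle O\rangle=M[\rho(x)+r^2\rho(-x)]$, where $\rho$ is (\ref{exact}) with $T_2/4$ replaced by ${\cal K}_1{\cal J}_2$. Then $-\partial_x{\cal C}=\rho(x)-\rho(-x)$. Reversing all rapidities in $\rho(-x)$, we obtain
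\begin{align}
-\partial_x{\cal C}={}&\frac1Z\int\frac{\rd^2\theta\,\rd^2\theta'}{(2\pi)^4}\,f_0(\theta_1',\theta_2')f_0(\theta_1,\theta_2)\,|{\cal K}_1|\prod_je^{-\frac R2(E_j+E_j')+ix(p_j-p_j')}\nonumber\\
&\times\big[({\cal J}_2-{\cal J}_2^*)\cos\Theta-2\pi i\,\delta(\vartheta_2)\sin\Theta\big]+O(\omega^{-5})\,,
\label{split}
\end{align}
with $\Theta=\chi(\theta_{12})-\chi(\theta_{12}')+\tilde\chi(\vartheta_1)$. The cosine produces the even powers of $1/\omega$ in (\ref{main}), and the sine the odd ones.

We change variables to $k_j=\omega p_j/\mu$, so that $\theta_j=k_j/\omega-c\,k_j^3/\omega^3+\cdots$, and set $k=k_1-k_1'$. Up to relative corrections $O(\omega^{-4})$, the Taylor expansions of (\ref{Ep}), (\ref{F}) and (\ref{f0}) are
\begin{align}
\frac{f_0\,e^{-\frac R2(E_1+E_2)}}{\sqrt{\dot p_1\dot p_2}}&\propto(k_1-k_2)\,e^{-\frac{k_1^2+k_2^2}2}\Big[1+\frac{\alpha(k_1^2+k_2^2)+\beta k_1k_2-\gamma(k_1^4+k_2^4)}{\omega^2}\Big]\,,\label{amp}\\
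\frac{|{\cal K}_1|}{\sqrt{\dot p_1\dot p_1'}}&=1-\frac{\sigma k^2}{2\omega^2}\,.\label{Kexp}
\end{align}

Consider first the cosine. To leading order $\omega\Theta=lk/2-\chi'(0)(k_2-k_2')$. The terms of $\Theta^2$ containing $k_2-k_2'$ cancel the pole of ${\cal J}_2$ and leave a linear function of the momenta. This integrates to zero, because the rest of the integrand is antisymmetric in both pairs. Thus $\cos\Theta$ can be replaced by $1-l^2k^2/8\omega^2$.

In position space ${\cal J}_2-{\cal J}_2^*$ becomes $\sgn(\eta_2-\eta)$. Let $\psi(\eta_1,\eta_2)$ be the Fourier transform of (\ref{amp}). The factor $k^2$ acts on $|\psi|^2$ as $-\partial_{\eta_1}^2$, and it can be taken outside the integral over $\eta_2$ since $|\psi|^2$ vanishes quadratically at $\eta_1=\eta_2$. The even part of the expansion is then
\EQ
\Big[1+\Big(\frac{l^2}8+\frac\sigma2\Big)\frac{\partial_\eta^2}{\omega^2}\Big]\frac{1+\langle{\cal I}\rangle_\psi}2\,,\qquad{\cal I}=\sgn(\eta_1-\eta)\sgn(\eta_2-\eta)\,.
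\label{even}
\EN
With $s_n=\eta_1^n+\eta_2^n$, the average is taken with the weight
\EQ
|\psi|^2\propto(\eta_1-\eta_2)^2e^{-s_2}\Big[1-\frac2{\omega^2}\big((\alpha-10\gamma)s_2+(\beta-4\gamma)\eta_1\eta_2+\gamma s_4\big)\Big]\,.
\label{weight}
\EN
At $\omega=\infty$ one has $\langle{\cal I}\rangle={\cal G}$. Integration by parts along the vector fields $\sum_j\eta_j^n\partial_{\eta_j}$, with $n=0$ (applied twice), $1$ and $3$, gives the connected averages
\[
\langle{\cal I}s_2\rangle_c=-\frac{\eta{\cal G}'}2\,,\qquad
\langle{\cal I}\eta_1\eta_2\rangle_c=\frac{{\cal G}''}8+\frac{\eta{\cal G}'}4\,,\qquad
\langle{\cal I}s_4\rangle_c=\frac{{\cal G}''}8-\Big(\eta+\frac{\eta^3}2\Big){\cal G}'\,.
\]
Substitution in (\ref{even}) and (\ref{weight}) yields the leading term of (\ref{main}) and the correction (\ref{C2}).

In the sine term of (\ref{split}) we have $k_2=k_2'$. Put $\bar k=(k_1+k_1')/2$, $\Delta=\bar k-k_2$ and $y=k^2/4$. Then $(k_1-k_2)(k_1'-k_2)=\Delta^2-y$, and (\ref{chi}) gives
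\EQ
\frac{\sin\Theta}k=\frac l{2\omega}-\frac1{\omega^3}\Big[\frac{cl}2(3\bar k^2+y)+\chi_3\Big(\frac{\Delta^2}2+\frac y6\Big)+\Big(\frac{2\tilde\chi_3}3+\frac{l^3}{12}\Big)y\Big]+O(\omega^{-5})\,.
\label{sin}
\EN
After integration over $x$, the odd part of the expansion is
\EQ
2\int\frac{\rd k}{2\pi}\,e^{ik\eta-y}\Big\langle(\Delta^2-y)\Big(1+\frac{{\cal V}}{\omega^2}\Big)\frac{\sin\Theta}k\Big\rangle\,.
\label{odd}
\EN
The average is over independent centered Gaussian variables $\bar k$ and $k_2$ of variance $1/2$. The term ${\cal V}$ comes from (\ref{amp}), (\ref{Kexp}) and the normalization by $Z$:
\[
{\cal V}=2\alpha(\bar k^2+k_2^2+y-2)+\beta(2\bar kk_2+1)-\gamma(2\bar k^4+2k_2^4+12\bar k^2y+2y^2-9)-2\sigma y\,.
\]
The moments we need are $\langle\Delta^2\rangle=\langle\Delta^2\bar k^2\rangle=1$, $\langle\Delta^4\rangle=3$, $\langle\Delta^2\bar kk_2\rangle=-1/2$ and $\langle\Delta^2\bar k^4\rangle=9/4$, and they are unchanged by $\bar k\leftrightarrow k_2$. The average in (\ref{odd}) then equals $l(1-y)/2\omega+\Pi(y)/\omega^3$. Its Fourier transform gives (\ref{C1}) and (\ref{C3}), and this completes the derivation of (\ref{main}).

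\subsection{Thickness of the layer}
The function $(1+2\eta^2)e^{-\eta^2}/\sqrt\pi$ in (\ref{C1}) is the sum of the passage densities of the two limiting Brownian bridges. The first correction therefore amounts to moving each bridge towards the other by $\ell/2$, where
\EQ
\ell=\frac l\mu=\frac{1+2\sum_n\big[(e^{2n\lambda}+1)^{-1}+(e^{4n\lambda}+1)^{-1}\big]}{1+2\sum_n(-1)^n\cosh(n\lambda/2)/\cosh n\lambda}\,.
\label{ell}
\EN
Equivalently, the two-interface wave function extrapolates to zero at thickness $-\ell$. The boundary amplitude does not affect this length, which is a bulk property. It also appears as the constant term of the interfacial adsorption,
\EQ
\sum_x\big[{\cal P}(x)-{\cal P}(\infty)\big]=\frac{q-2}q\,M\Big[2\sqrt{\frac2\pi}\,\frac\omega\mu-\ell+O(R^{-1/2})\Big]\,.
\EN

At $x=0$, which is the interpolated value between the two central sites, the corrections are
\begin{align}
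{\cal C}_1(0)&=\frac l{2\sqrt\pi}\,,\qquad{\cal C}_2(0)=\frac1\pi\Big(\frac{l^2}2+2\sigma+3\gamma-\beta\Big)\,,\nonumber\\
{\cal C}_3(0)&=\frac2{\sqrt\pi}\Big[\frac l8(2\alpha-2\beta-9\gamma-8c+2\sigma)+\frac{l^3}{48}-\frac{29\chi_3}{24}+\frac{\tilde\chi_3}6\Big]\,.
\end{align}
For $q=10$ one has $r^2=4-\sqrt{15}$, and the series give
\begin{gather*}
M=0.85711\,,\quad\mu=0.072098\,,\quad\omega^2=0.054870\,R\,,\quad l=1.29413\,,\quad c=0.3866\,,\\
\alpha=-0.0929\,,\quad\beta=0.1258\,,\quad\gamma=-0.2901\,,\quad\sigma=0.0128\,,\quad\chi_3=0.1998\,,\quad\tilde\chi_3=0.0170\,.
\end{gather*}
These values lead to (\ref{q10}) and to $\ell=17.95=1.70\,\xi$. The limit is approached from below, as found in \cite{DSS}, and ${\cal P}(\infty)=0.1143$ agrees with the value $0.114$ measured there. At $R=151$ the three corrections in (\ref{q10}) are $-0.087$, $0.004$ and $0.011$. The second is accidentally small, and at such widths a precise comparison with simulations should be based on (\ref{exact}).

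\section{Limiting cases}
The main ingredients can be tested separately in limits accessible by other methods.

For $q\to4^+$, Poisson resummation of (\ref{Ep}) gives $E\simeq m\cosh(\pi\theta/2\lambda)$ and $p\simeq m\sinh(\pi\theta/2\lambda)$, with corrections exponentially small in $1/\lambda$. The Euler--Maclaurin formula gives $l=3\ln2/2\lambda+\lambda/4+O(\lambda^3)$. Hence
\EQ
\frac\ell\xi=\frac{6\ln2}\pi+\frac{q-4}{4\pi}+O\big((q-4)^2\big)\,.
\label{universal}
\EN
The first term, $1.324$, can be recovered from the field theory of Delfino and Cardy \cite{DC}. Their amplitude $B_1$, for two kinks between different ordered phases, has a phase of slope $\ln2/\pi+2\ln2/\pi$ at threshold. In their spin form factor the two contributions to the linear phase at the kinematical pole cancel. The sum corresponding to (\ref{l}), which unlike its two terms is independent of the phase convention for the kinks, then gives $m\ell=3\ln2/\pi$, in agreement with (\ref{universal}). The second term of (\ref{universal}) vanishes only as $1/\ln^2\xi$. This is why the continuum value of $\ell$ is inaccurate at $q=10$, although $\mu/\omega$ differs there from $1/\sqrt{R\xi}$ by less than one part in a thousand.

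For large $q$ we set $\epsilon=r^{1/2}$ and compute $\ell$ directly from the cluster representation (see \cite{CISS} for a related two-kink description). Up to weights of order $\epsilon^4$, the two boundary clusters are bounded by solid-on-solid lines, with weight $\epsilon+O(\epsilon^3)$ per horizontal step. Let $j\geq1$ be the distance between the last site of one cluster and the first site of the other, so that the layer contains $j-1$ sites. A row with $j=1$ gains a factor $1+\epsilon^2$, because one bond instead of two is forced to be empty. At zero total momentum $j$ changes by $0,\pm1,\pm2,\pm3$, with leading weights $1$, $2\epsilon$, $3\epsilon^2$, $4\epsilon^3$. Write the threshold eigenfunction as $j+j_0+j_1\delta_{j,1}+O(\epsilon^3)$. To order $\epsilon^3$ the eigenvalue equations at $j=2$ and $j=1$ are
\[
2\epsilon j_1=3\epsilon^2j_0-4\epsilon^3\,,\qquad2\epsilon j_0=4\epsilon^2+12\epsilon^3-2\epsilon^2j_0-4\epsilon j_1\,.
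\]
They give $j_1=\epsilon^2$ and $\ell=1+j_0=1+2\epsilon+2\epsilon^2+O(\epsilon^3)$. This agrees with (\ref{ell}), where $l=1+O(\epsilon^4)$ and $\mu=(1-\epsilon)/(1+\epsilon)+O(\epsilon^3)$.

The boundary amplitude can be tested at $R=0$, where the two fixed rows touch. Shifting the upper change of color by one site multiplies the partition function by $1/(1+\sqrt q)=r-r^2+O(r^3)$. The two-kink term for this ratio is the average of $e^{i(p_1+p_2)}$ with weight $|f|^2$. Through order $\epsilon^4$,
\begin{gather*}
|f|^2\propto\Big(2-z-\frac1z\Big)\,e^{2\nu(\theta_1)+2\nu(\theta_2)}\Big[1+\epsilon^4\Big(z+\frac1z-2u_1u_2-\frac2{u_1u_2}\Big)\Big]\,,\\
e^{ip+2\nu}=\frac{u+\epsilon}{1+\epsilon u}\big[1-\epsilon^3(3u+u^{-1})-2\epsilon^4(u^2+u^{-2})\big]\,.
\end{gather*}
The coefficients of $u$, $1$ and $u^{-1}$ in the second line are $1+O(\epsilon^2)$, $\epsilon-\epsilon^3$ and $-3\epsilon^4$. The average is $(\epsilon-\epsilon^3)^2+3\epsilon^4-2\epsilon^4=r-r^2+O(r^3)$, as required. The leading coefficient of both terms of $\nu$ and that of the $\theta_1+\theta_2$ term of (\ref{f0}) all enter this result.

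Finally, for $q\to\infty$ at fixed $\omega$ the interfaces become two free fermions, with orbitals given by the Bessel functions $I_{x\pm1/2}(\omega^2)$. Their Slater determinant gives
\begin{gather*}
{\cal C}(\tfrac12)=\frac12-2K^2+2Ke_+e_-+\frac{e_+^2+e_-^2}2\,,\\
e_\pm=\frac{I_0(\omega^2)\pm I_1(\omega^2)}{\sqrt{2[I_0(2\omega^2)\pm I_1(2\omega^2)]}}\,,\qquad
K=\frac{I_0(\omega^2)^2}{2\sqrt{I_0(2\omega^2)^2-I_1(2\omega^2)^2}}\,,
\end{gather*}
whose expansion is
\EQ
{\cal C}(\tfrac12)=\frac12-\frac1\pi+\frac1{2\sqrt\pi\,\omega}+\frac5{8\pi\omega^2}+\frac5{32\sqrt\pi\,\omega^3}+\cdots\,.
\EN
All three corrections are reproduced by (\ref{main}) at $\eta=1/2\omega$, with the limiting values $l=\mu=1$, $\alpha=\gamma=-1/24$, $\beta=-\sigma=1/12$ and $c=\chi_3=\tilde\chi_3=0$.

\section{Conclusions}
We have obtained the profile of the Potts wetting layer on the square lattice, for every $q>4$, up to terms exponentially small in the width of the strip. The leading order depends on the model only through the magnetization and the interfacial stiffness. The first correction involves one more bulk quantity, the length (\ref{ell}), which combines the scattering of the two interfaces with the structure of each. Details of the boundary enter at order $1/R$. The test of an exponent performed in \cite{DSS} can now be replaced by a comparison with no adjustable parameter, both at a single point and across the whole layer. Such a comparison remains to be carried out.

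Several extensions appear feasible. The reduction (\ref{poles}) uses only the kinematical poles and the threshold value $S(1)=-1$, and should apply to other systems with an intermediate phase, such as the dilute Potts model on its first order line \cite{Delfino99}. On the mathematical side, it would be interesting to recover (\ref{ell}) from the random walk representation of \cite{DGO}, which would require a local limit theorem with its first correction.

\end{document}
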